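\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{sublemm}[subsubsection]{Lemma}

\def\t{\otimes}
\def\PP{\mathsf P}
\def\QQ{\mathsf Q}
\def\OO{\mathsf O}
\def\KK{\mathbb K}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\we{\stackrel{\sim}{\rightarrow}}
\def\uw{\underline w}
\def\ul{\underline \ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\title[A short proof for operadic $\Gamma$-homology]{The explicit complex for operadic Gamma-homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffbeck showed that the Gamma-homology of algebras over a binary Koszul operad is computed, over any ring, by a small complex built from the Koszul construction and the bar constructions of the symmetric groups. We give a short proof of this theorem. We obtain the complex from the ordinary Koszul complex by attaching integer labels to the elements of the algebra, so that its differential squares to zero without any computation. Three natural maps connect it to the complex which defines homology over a $\Sigma_*$-cofibrant replacement of the operad, and one filtration shows that each is a homotopy equivalence. The argument covers homology and cohomology together. We also recover the definition by bimodule resolutions.
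\end{abstract}

\maketitle

Robinson and Whitehouse \cite{RW} introduced $\Gamma$-homology as the homology of a commutative algebra regarded as an $E_\infty$-algebra. Pirashvili and Richter \cite{PR} interpreted it as functor homology, and Robinson \cite{Rob} computed it by a complex made of the Lie representations and the bar constructions of the symmetric groups. Hoffbeck \cite{Hof} extended the theory to an operad $\PP$ over a ring. The $\Gamma$-homology of a $\PP$-algebra $A$ is then its homology $H^\QQ_*$ as an algebra over a $\Sigma_*$-cofibrant replacement $\QQ\we\PP$, and it can also be defined from a resolution of $\PP$ as a bimodule over itself. The main theorem of \cite{Hof} states that, for $\PP$ binary and Koszul,
$$H\Gamma_*^\PP(A,E)\cong H_*\bigl(E\t (K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A,\ \partial''\bigr)$$
for an explicit differential $\partial''$, and likewise in cohomology.

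We give a simpler proof of this theorem, under the same hypotheses and for both definitions of $\Gamma$-homology.

The argument of \cite{Hof} takes place in a semi-model category of bimodules. It introduces a differential on $\PP\circ(K\PP\boxtimes C_*(E\Sigma_\bullet))\circ\PP$, studies its square case by case, and shows that the result is a cofibrant resolution of $\PP$. The comparison with $H^\QQ_*$ relies on a Quillen adjunction and on the homotopy invariance of relative composition products from \cite{FrBook}.

Our idea is to bring in the permutations only after passing to K\"ahler differentials. Each of the $\Sigma_*$-modules $M=B\QQ$, $B\PP$, $K\PP$ (two bar constructions and the Koszul construction) gives a classical complex $L_M=U_\PP(A)\t M\circ A$. We label the elements of $A$ by integers, and give a product the smallest label of its factors. This is just another $\PP$-algebra, to which the same construction applies. Keeping only the relative order of distinct labels yields a complex $R_M$, in which $M$ is replaced by $M\boxtimes C_*(E\Sigma_\bullet)$. The proof is then the diagram
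\begin{equation}\label{zigzag}
L_{B\QQ}\longleftarrow R_{B\QQ}\longrightarrow R_{B\PP}\longleftarrow R_{K\PP}.
\end{equation}
The left end computes $H^\QQ_*$ and the right end is Hoffbeck's complex. Each arrow is an equivalence because it is one on the graded pieces of the arity filtration.

The complex $R_{K\PP}$ is due to Robinson and Hoffbeck, and the arity filtration is already used in \cite{Hof}. The properties of the bar construction that we need are known from Getzler and Jones \cite{GJ} and Fresse \cite{FrKoszul,FrCobar}; we include their short proofs. For the complexes $L_M$, see Balavoine \cite{Bal}, Mill\`es \cite{Mil} and \cite{Hof}. Ordering disjoint sets by their minima is the rule behind shuffle operads \cite{DK}, which Hoffbeck and Vespa use in functor homology \cite{HV}. Modifying the coefficients rather than the resolution is in the spirit of \cite{PR,Rob} and of Fresse's notes \cite{FrFunctor}. We have not found the labelled algebras or the comparison \eqref{zigzag} in the literature.

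\vspace{0.5cm}

Section 1 collects the facts on cofibrant modules and bar constructions. In Section 2 we construct $L_M$ and $R_M$ and prove the one invariance statement we need. In Section 3 we deduce the theorem, first for $H^\QQ_*$ and then for the definition by bimodules.

\vspace{0.5cm}
\textbf{Convention.}
We keep the standing hypotheses of \cite{Hof}. The ground ring $\KK$ is any commutative ring, and dg-modules are $\ZZ$-graded. Every $\Sigma_*$-module satisfies $M(0)=0$, and every operad also satisfies $\OO(1)=\KK$. We write $\bar\OO$ for the part of arity $>1$. The dg-modules underlying the algebra $A$, the operads and the Koszul construction are cofibrant over $\KK$. Nothing is assumed about the coefficient modules. The symbol $\boxtimes$ denotes the aritywise tensor product with the diagonal action, $s$ is the suspension, and $\pm$ is a Koszul sign.

\section{Cofibrant modules and bar constructions}

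\subsection{Cofibrant dg-modules}\label{cof}
We use three standard facts about dg-modules over $\KK$ or over $\KK[\Sigma_r]$ (see \cite[Section 2.3]{Hov}).
\begin{itemize}
\item[(C1)] The cofibrant modules are the retracts of semi-free modules. A module is \emph{semi-free} if it has a homogeneous basis whose elements have levels in $\NN$, the differential of each involving only elements of smaller level.
\item[(C2)] An injection with cofibrant cokernel is a cofibration. Hence a module is cofibrant if it has an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ with cofibrant quotients.
\item[(C3)] A quasi-isomorphism between cofibrant modules is a chain homotopy equivalence.
\end{itemize}
In particular, tensor products over $\KK$ preserve cofibrant modules and the quasi-isomorphisms between them.

A $\Sigma_*$-module $M$ is \emph{$\KK$-cofibrant} if each $M(r)$ is cofibrant over $\KK$. It is \emph{$\Sigma_*$-cofibrant} if each $M(r)$ is cofibrant over $\KK[\Sigma_r]$, which is a stronger condition. An operad $\QQ$ is $\Sigma_*$-cofibrant if $\bar\QQ$ is.

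\begin{sublemm}\label{filt}
Let $U$ be a dg algebra and $\phi:N\to N'$ a morphism of dg $U$-modules. Suppose that $N=\bigoplus_{r\geq1}N_r$ and $N'=\bigoplus_{r\geq1}N'_r$ as graded $U$-modules, and that neither $\phi$ nor the differentials raise $r$. If $\phi$ induces a homotopy equivalence of dg $U$-modules on each graded piece, then $\phi$ is a homotopy equivalence of dg $U$-modules.
\end{sublemm}

\begin{proof}
Write the differential of the cone of $\phi$ as $d=d_0+d_1$, where $d_0$ preserves $r$ and $d_1$ lowers it. By hypothesis there is a $U$-linear map $h$ preserving $r$ with $d_0h+hd_0=1$. The chain map $\theta=dh+hd$ is invertible, because $\theta-1$ lowers $r$. Then $h\theta^{-1}$ contracts the cone.
\end{proof}

\subsection{The bar construction}\label{bar}
We recall the definitions from \cite{GJ} and \cite[Sections 3--4]{FrKoszul}. For an operad $\OO$, the module $B\OO(r)$ is spanned by rooted trees with leaves numbered $1,\ldots,r$ and vertices decorated by $s\bar\OO$. Its differential is the internal differential plus the contraction of edges. In arity $1$ there is only the trivial tree. A non-trivial tree consists of a root vertex and its branches, so that $\overline{B\OO}=s\bar\OO\circ B\OO$ as graded objects.

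The two-sided bar construction is the $\OO$-bimodule
$$B(\OO,\OO,\OO)=(\OO\circ B\OO\circ\OO,\ \partial_L+\partial_R).$$
On a tree, $\partial_L$ moves the root vertex into the left factor $\OO$. The map $\partial_R$ moves into the right factor, in all possible ways, a vertex whose inputs are all leaves. The augmentation $\epsilon:B(\OO,\OO,\OO)\to\OO$ is the bimodule morphism which sends the trivial tree to $1$ and all other trees to $0$. All this is natural in $\OO$. For an $\OO$-algebra $A$, we put $B(\OO,\OO,A)=B(\OO,\OO,\OO)\circ_\OO A$, with underlying graded algebra $\OO\circ B\OO\circ A$.

\begin{sublemm}\label{barcof}
The $\Sigma_*$-module $B\OO$ is $\KK$-cofibrant, and $B$ preserves quasi-isomorphisms of operads. If $\QQ$ is $\Sigma_*$-cofibrant, then so is $B\QQ$.
\end{sublemm}

\begin{proof}
Filter $B\OO(r)$ by the number of vertices. This filtration is finite. Since trees with numbered leaves have no automorphisms, its quotients are direct sums of tensor products of components of $s\bar\OO$. This proves the first two assertions.

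For the third, note that these quotients are functors of the $\Sigma_*$-module $s\bar\QQ$. By (C1), we may replace $s\bar\QQ$ by a $\Sigma_*$-module with semi-free components. The quotients are then free over $\KK[\Sigma_r]$ on the planar trees decorated by basis elements. They are semi-free, the level of a tree being the sum of the levels of its vertices. We conclude by (C2).
\end{proof}

\begin{sublemm}\label{barres}
The augmentation $B(\OO,\OO,Z)\to Z$ is a surjective quasi-isomorphism, both for $Z=\OO$ and for $Z=A$. If $\QQ$ is $\Sigma_*$-cofibrant, then $B(\QQ,\QQ,A)$ is a cofibrant $\QQ$-algebra.
\end{sublemm}

\begin{proof}
As graded objects,
$$B(\OO,\OO,Z)=Z\ \oplus\ (\overline{B\OO}\circ Z)\ \oplus\ (\bar\OO\circ B\OO\circ Z).$$
The first summand is a subcomplex on which the augmentation is the identity. The third is also a subcomplex. The component of the differential from the second summand to the third is the desuspension of the root vertex, which is bijective. So the quotient by $Z$ is the cone of an isomorphism, and is acyclic.

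Now let $V_r=B\QQ(r)\t_{\Sigma_r}A^{\t r}$. This dg-module is cofibrant. Indeed, by Lemma \ref{barcof} and (C1) we may replace $B\QQ(r)$ by a semi-free module, and the quotients of the filtration by levels are then sums of shifts of $A^{\t r}$. Let $Y_r$ be the subalgebra generated by $V_1,\ldots,V_r$. As $\partial_L+\partial_R$ maps $V_r$ into $Y_{r-1}$, the inclusion $Y_{r-1}\to Y_r$ is a pushout of the map of free $\QQ$-algebras induced by the cofibration $s^{-1}V_r\to\mathrm{Cone}(s^{-1}V_r)$. Hence $B(\QQ,\QQ,A)=\bigcup_r Y_r$ is cofibrant.
\end{proof}

\subsection{The Koszul construction}\label{koszul}
Let $\PP$ be a binary quadratic operad. Its Koszul construction is the subcooperad $K\PP\subset B\PP$ formed by the combinations of binary trees which the contraction of edges sends to zero. The formulas of \ref{bar} define a bimodule $K(\PP,\PP,\PP)=(\PP\circ K\PP\circ\PP,\partial_L+\partial_R)$, with a morphism to $B(\PP,\PP,\PP)$ extending the inclusion.

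The operad $\PP$ is \emph{Koszul} if $K\PP\to B\PP$ is a quasi-isomorphism (see \cite{GK} and \cite[Sections 5.2--5.3]{FrKoszul}). In \cite{Hof}, the condition is that $K(\PP,\PP,\PP)\to\PP$ be a quasi-isomorphism. It is classical that this implies the previous condition, and we reprove it in \ref{back}.

\section{Complexes associated to quasi-free bimodules}

From now on we fix an operad $\PP$ and a $\PP$-algebra $A$. Let $U=U_\PP(A)$ be the enveloping algebra, spanned by the elements $p(a_1,\ldots,\diamond,\ldots,a_n)$ with one free input $\diamond$. Let $E$ be a right and $F$ a left dg $U$-module.

\subsection{Homology over a replacement of the operad}\label{defhom}
Given a morphism of operads $\OO\to\PP$ and a morphism of $\OO$-algebras $Y\to A$, we put
$$\Omega(Y)=U\t_{U_\OO(Y)}\Omega_\OO(Y),$$
where $\Omega_\OO(Y)$ is the module of K\"ahler differentials. Thus $\Hom_U(\Omega(Y),F)=\Der_\OO(Y,F)$. Let $\QQ\we\PP$ be a $\Sigma_*$-cofibrant replacement. By definition (see \cite{Hin,FrBook}),
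$$H_*^\QQ(A,E)=H_*(E\t_U\Omega(Y)),\qquad H^*_\QQ(A,F)=H^*(\Hom_U(\Omega(Y),F)),$$
where $Y\we A$ is any cofibrant replacement of $A$ as a $\QQ$-algebra.

\subsection{The complex $L_M$}\label{defL}
Let $M$ be a $\KK$-cofibrant $\Sigma_*$-module. The object $\OO\circ M\circ\OO$ is spanned by composites
$$p(m_1,\ldots,m_k)(q_1,\ldots,q_n),$$
in which the inputs are shared out among the operations $q_j$. It splits as $M\oplus D$, where $D$ is spanned by the composites in which $p$ or some $q_j$ has arity $>1$. In $D(r)$, all the $m_i$ have arity $<r$.

A \emph{quasi-free bimodule over $\PP$} consists of a morphism $\OO\to\PP$, a dg $\OO$-bimodule $X=(\OO\circ M\circ\OO,\partial)$ whose twisting differential satisfies $\partial M\subset D$, and a morphism of $\OO$-bimodules $\epsilon:X\to\PP$. A morphism $\phi:X\to X'$ consists of compatible morphisms of operads and of bimodules, both over $\PP$. It maps the subcomplex $D$ into $D'$, and so induces a chain map $\bar\phi:M\to M'$. The examples to keep in mind are
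\begin{equation}\label{three}
B(\QQ,\QQ,\QQ)\longrightarrow B(\PP,\PP,\PP)\longleftarrow K(\PP,\PP,\PP).
\end{equation}

Let $A'\to A$ be a morphism of $\PP$-algebras. The $\OO$-algebra $X\circ_\OO A'$ maps to $A$ by $\epsilon$, and we define the dg $U$-module
$$L_M(A')=\Omega(X\circ_\OO A').$$
It is functorial in $X$ and in the algebra $A'$ over $A$. We write $L_M$ for $L_M(A)$, the rest of the structure of $X$ being understood.

The graded algebra $X\circ_\OO A'$ is free on $M\circ A'$, and a derivation on a free algebra amounts to a linear map on the generators. Therefore
$$L_M(A')=\bigoplus_{r\geq1}U\t M(r)\t_{\Sigma_r}A'^{\t r}$$
as a graded $U$-module. Consider an element $z=u\t m\t(a_1,\ldots,a_r)$. Each composite occurring in $\partial m$, evaluated on the $a_j$, gives an element $p(y_1,\ldots,y_k)$ with $y_i\in M\circ A'$. By the Leibniz rule, its contribution to the differential of $z$ is
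\begin{equation}\label{leibniz}
\sum_{i=1}^k\pm\, u\cdot p(\epsilon y_1,\ldots,\diamond,\ldots,\epsilon y_k)\t y_i,
\end{equation}
with $\diamond$ in position $i$. The same formula, applied to the composites in $\phi(m)$, gives $\phi(z)$. So $\partial z$ and $\phi(z)$ are sums of terms
\begin{equation}\label{shape}
z'=\pm\,u'\t m'\t\bigl(q_1(a_{J_1}),\ldots,q_t(a_{J_t})\bigr).
\end{equation}
Here $J=(J_1,\ldots,J_t)$ is a family of disjoint non-empty subsets of $\{1,\ldots,r\}$, and $a_{J_j}$ is the list of the $a_i$ with $i\in J_j$. The data $J$, $m'$, $q_1,\ldots,q_t$ are determined by $m$, and $u'$ depends on the $a_i$ only through their images in $A$.

In $\partial z$ we always have $t<r$. In $\phi(z)$, the terms with $t=r$ add up to $u\t\bar\phi(m)\t(a_1,\ldots,a_r)$. The full differential $d$ is the sum of $\partial$ and the internal differentials of $U$, $M$ and $A'$. To the terms coming from the latter we attach the family $J=(\{1\},\ldots,\{r\})$.

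\subsection{The complex $R_M$}\label{defR}
We regard a permutation $w\in\Sigma_r$ as an ordering of $\{1,\ldots,r\}$, namely the list $w(1),\ldots,w(r)$. The complex $C_*(E\Sigma_r)$ has the sequences $\uw=(w_0,\ldots,w_n)$ as a basis in degree $n$, and $\delta\uw=\sum_k(-1)^k(w_0,\ldots,\widehat{w_k},\ldots,w_n)$. The group $\Sigma_r$ permutes this basis freely, and the augmentation $C_*(E\Sigma_r)\to\KK$ is a homotopy equivalence over $\KK$.

For a family $J$ as above, let $c_J(w)$ be the order in which the sets $J_1,\ldots,J_t$ first appear in the list $w$. Put $c_J(\uw)=(c_J(w_0),\ldots,c_J(w_n))$. The maps used in \cite{Hof} are two special cases. The map $c^e_{i,j}$ corresponds to the pair $e=\{i,j\}$ together with the remaining singletons, and $c_{\emptyset,i}$ to the singletons other than $\{i\}$. For instance, if $w=(3,1,4,2)$, then $c^e_{2,3}(w)=(e,1,4)$ and $c_{\emptyset,1}(w)=(3,4,2)$.

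Consider the graded $U$-module
$$R_M=U\t(M\boxtimes C_*(E\Sigma_\bullet))\circ A.$$
Moving $\uw$ to the right by the Koszul rule, we write its elements as $z\t\uw$, with $z=u\t m\t(a_1,\ldots,a_r)$. We set
\begin{equation}\label{diffR}
d(z\t\uw)=\sum z'\t c_J(\uw)+(-1)^{|z|}z\t\delta\uw,
\end{equation}
where the sum runs over the terms $z'$ of $dz$ in $L_M$, each with its family $J$. For a morphism $\phi$, we set in the same way $\phi(z\t\uw)=\sum z'\t c_J(\uw)$, summing over the terms of $\phi(z)$.

\begin{sublemm}\label{labels}
These formulas are well defined and make $R_M$ a dg $U$-module, functorial in $X$. The augmentations of the complexes $C_*(E\Sigma_r)$ give a morphism $R_M\to L_M$.
\end{sublemm}

\begin{proof}
Let $A_n=A\t\KK[\NN^{n+1}]$, with the operations
$$p(a_1\t\ell_1,\ldots,a_r\t\ell_r)=p(a_1,\ldots,a_r)\t\min(\ell_1,\ldots,\ell_r).$$
The minimum of the \emph{labels} $\ell_i\in\NN^{n+1}$ is taken in each coordinate. This is a $\PP$-algebra, because $\min$ is associative and commutative and $\PP(0)=0$. Forgetting the label is a morphism $A_n\to A$, and deleting one of its coordinates is a morphism $A_n\to A_{n-1}$ over $A$. So the $L_M(A_n)$ form a semi-simplicial dg $U$-module, augmented over $L_M$. Its total complex $T$ is a dg $U$-module, functorial in $X$, with a morphism $T\to L_M$. We show that $R_M$ is a subquotient of $T$.

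The module $T$ is spanned by the elements $z\t\ul$, where $z$ is as above and $\ul=(\ell_1,\ldots,\ell_r)$. By \eqref{shape}, the differential of $L_M(A_n)$ sends $z\t\ul$ to
$$\sum z'\t\Bigl(\min_{i\in J_1}\ell_i,\ \ldots,\ \min_{i\in J_t}\ell_i\Bigr),$$
where the terms $z'$ and the families $J$ are those of $dz$ and do not depend on $\ul$. The same holds for $\phi$.

Call $\ul$ \emph{generic} if, in each coordinate, its $r$ entries are distinct. Sorting the indices by their entries in coordinate $k$ then gives an ordering $w_k$, and we write $\uw(\ul)=(w_0,\ldots,w_n)$. If $\ul$ is generic, then so is the list of minima above, since the $J_j$ are disjoint, and its sequence of orderings is $c_J(\uw(\ul))$. Deleting coordinate $k$ also preserves genericity, and deletes $w_k$.

It follows that the generic elements span a subcomplex $T'\subset T$. The map $T'\to R_M$ given by $z\t\ul\mapsto z\t\uw(\ul)$ is onto. Its kernel is spanned by the differences $z\t\ul-z\t\ul'$ with $\uw(\ul)=\uw(\ul')$. By the previous paragraph, the differential and the maps $\phi$ preserve these kernels and induce the stated formulas on the quotients. The augmentation to $L_M$ vanishes on the kernel.
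\end{proof}

\begin{prop}\label{invariance}
Let $\phi:X\to X'$ be a morphism of quasi-free bimodules over $\PP$, with generators $M$ and $M'$.
\begin{enumerate}
\item If $\bar\phi:M\to M'$ is a quasi-isomorphism, then $R_M\to R_{M'}$ is a homotopy equivalence of dg $U$-modules.
\item If $M$ is $\Sigma_*$-cofibrant, then $R_M\to L_M$ is a homotopy equivalence of dg $U$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose the modules according to the arity $r$. By \ref{defL}, the maps induced on the graded pieces are obtained by applying the functor $N\mapsto U\t N\t_{\Sigma_r}A^{\t r}$ to
$$M(r)\t C_*(E\Sigma_r)\to M'(r)\t C_*(E\Sigma_r)\quad\text{and}\quad M(r)\t C_*(E\Sigma_r)\to M(r)$$
respectively. Both are quasi-isomorphisms, as $C_*(E\Sigma_r)$ is homotopy equivalent to $\KK$.

Their sources and targets are cofibrant over $\KK[\Sigma_r]$. For $M(r)$ in case (2), this is the hypothesis. For the others it follows from (C2), since $M(r)\t C_n(E\Sigma_r)$ is a sum of copies of the module induced from the cofibrant dg $\KK$-module $M(r)$, and likewise for $M'$. By (C3), both maps are equivariant homotopy equivalences. The functor above preserves homotopies, so Lemma \ref{filt} applies.
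\end{proof}

\section{The explicit complex and Gamma-homology}

\subsection{The differential in the Koszul case}\label{explicit}
Let $\PP$ be binary and Koszul, and let $\kappa:K\PP(2)\to\PP(2)$ be the desuspension. Take $\gamma\in K\PP(r)$ with $r\geq2$. We use the following components of its coproduct, written in Sweedler's notation.
\begin{itemize}
\item For $i<j$, the component with a binary vertex $\gamma''_+$ on the leaves $i,j$, grafted on the input $e$ of $\gamma'_+\in K\PP(r-1)$.
\item For each $i$, the component with a binary root $\gamma'_-$, which carries $\gamma''_-\in K\PP(r-1)$ and the leaf $i$.
\end{itemize}
The first components make up $\partial_R\gamma$. The terms of $\partial_L\gamma$ give elements $p(y_1,y_2)$ with $p$ binary. As $\epsilon$ kills the non-trivial trees, such an element contributes to \eqref{leibniz} only when the branch evaluated by $\epsilon$ is a single leaf $i$. This leaves exactly the second components.

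By \eqref{diffR}, the differential of
$$E\t_UR_{K\PP}=E\t(K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A$$
is therefore the sum of the internal differentials of the factors, including $\delta$, and of
\begin{multline}\label{formula}
\partial''\bigl(x\t\gamma\t\uw\t(a_1,\ldots,a_r)\bigr)\\
=\sum_{i<j}\pm\,x\t\gamma'_+\t c^e_{i,j}(\uw)\t(a_1,\ldots,\kappa(\gamma''_+)(a_i,a_j),\ldots,\widehat{a_j},\ldots,a_r)\\
+\sum_i\pm\,x\cdot\kappa(\gamma'_-)(\diamond,a_i)\t\gamma''_-\t c_{\emptyset,i}(\uw)\t(a_1,\ldots,\widehat{a_i},\ldots,a_r),
\end{multline}
with $\partial''=0$ for $r=1$. This is the complex of \cite{Hof}. The cochain complex of \cite{Hof} is
$$\Hom_U(R_{K\PP},F)=\Hom\bigl((K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A,F\bigr),$$
whose twisting differential, again written $\partial''$, is the transpose of \eqref{formula} for $E=U$.

\begin{theo}[Hoffbeck]\label{main}
Let $\PP$ be a binary Koszul operad and $\QQ\we\PP$ any $\Sigma_*$-cofibrant replacement. For every $\PP$-algebra $A$, right $U_\PP(A)$-module $E$ and left $U_\PP(A)$-module $F$, there are natural isomorphisms
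\begin{align*}
H_*^\QQ(A,E)&\cong H_*\bigl(E\t(K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A,\ \partial''\bigr),\\
H^*_\QQ(A,F)&\cong H^*\bigl(\Hom((K\PP\boxtimes C_*(E\Sigma_\bullet))\circ A,F),\ \partial''\bigr).
\end{align*}
\end{theo}

\begin{proof}
By Lemma \ref{barres}, we may take $Y=B(\QQ,\QQ,A)$ in \ref{defhom}, and then $\Omega(Y)=L_{B\QQ}$. Lemma \ref{labels}, applied to \eqref{three}, gives natural morphisms
$$L_{B\QQ}\longleftarrow R_{B\QQ}\longrightarrow R_{B\PP}\longleftarrow R_{K\PP}.$$
By Proposition \ref{invariance}, all three are homotopy equivalences of dg $U$-modules. For the first two, this is because $B\QQ$ is $\Sigma_*$-cofibrant and $B\QQ\to B\PP$ is a quasi-isomorphism (Lemma \ref{barcof}). For the third, it is because $\PP$ is Koszul. Now apply $E\t_U-$ and $\Hom_U(-,F)$.
\end{proof}

\subsection{Back to bimodule resolutions}\label{back}
Let $\PP$ be any operad. Consider a quasi-free bimodule $X=(\PP\circ M\circ\PP,\partial)$ as in \ref{defL}, such that $M$ is $\Sigma_*$-cofibrant and $\epsilon:X\to\PP$ is a quasi-isomorphism. The second definition of $\Gamma$-homology and $\Gamma$-cohomology in \cite{Hof} reads
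$$H\Gamma_*^\PP(A,E)=H_*(E\t_UL_M),\qquad H\Gamma^*_\PP(A,F)=H^*(\Hom_U(L_M,F)).$$
To treat it, we need the following form of a classical comparison argument (see \cite[Section 2]{FrKoszul}).

\begin{sublemm}\label{compare}
Let $\phi:X\to X'$ be a morphism of quasi-free bimodules with $\OO=\OO'=\PP$. If $\phi$ is a quasi-isomorphism, then so is $\bar\phi$.
\end{sublemm}

\begin{proof}
Give the composite $p(m_1,\ldots,m_k)(q_1,\ldots,q_n)$ the weight $n-k$, which is the sum of the numbers $\mathrm{arity}(m_i)-1$. In $X(r)$, the summand $M(r)$ has weight $r-1$, and $D(r)$ is the part of smaller weight. Hence $\partial$ and $\phi-\PP\circ\bar\phi\circ\PP$ lower the weight.

Suppose that $\bar\phi$ is a quasi-isomorphism in arities $<r$, and filter $D(r)$ and $D'(r)$ by weight. These filtrations are finite. On the graded pieces, $\phi$ is a direct sum, indexed by nested partitions of $\{1,\ldots,r\}$, of tensor products of identities of components of $\PP$ and of maps $\bar\phi:M(j)\to M'(j)$ with $j<r$. So $D(r)\to D'(r)$ is a quasi-isomorphism. By the five lemma, so is the map of quotients $M(r)\to M'(r)$.
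\end{proof}

In particular, if $K(\PP,\PP,\PP)\to\PP$ is a quasi-isomorphism, then Lemmas \ref{barres} and \ref{compare} show that $K\PP\to B\PP$ is one, as announced in \ref{koszul}.

\begin{theo}[Hoffbeck]\label{bimod}
For every resolution $X$ as in \ref{back} and every $\Sigma_*$-cofibrant replacement $\QQ\we\PP$, we have
$$H\Gamma_*^\PP(A,E)\cong H_*^\QQ(A,E)\quad\text{and}\quad H\Gamma^*_\PP(A,F)\cong H^*_\QQ(A,F).$$
If $\PP$ is binary and Koszul, then $H\Gamma_*^\PP(A,E)$ and $H\Gamma^*_\PP(A,F)$ are computed by the complexes of \ref{explicit}.
\end{theo}

\begin{proof}
We construct a morphism $\phi:X\to B(\PP,\PP,\PP)$ over $\PP$ by induction on the arity of the generators. Suppose that $\phi$ is defined on the dg sub-bimodule generated by the $M(j)$ with $j<r$, and hence on $D(r)$. By (C2), the inclusion $D(r)\to X(r)$ is a cofibration over $\KK[\Sigma_r]$. By Lemma \ref{barres}, the map $B(\PP,\PP,\PP)(r)\to\PP(r)$ is a surjective quasi-isomorphism. So $\phi$ extends to an equivariant chain map on $X(r)$ over $\PP(r)$. Its values on $M(r)$ define $\phi$ on the next sub-bimodule.

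Both bimodules map quasi-isomorphically to $\PP$, so $\phi$ is a quasi-isomorphism. By Lemma \ref{compare}, so is $\bar\phi$. Proposition \ref{invariance} now gives homotopy equivalences
$$L_M\longleftarrow R_M\longrightarrow R_{B\PP}.$$
In the proof of Theorem \ref{main}, we saw that $R_{B\PP}$ is homotopy equivalent to $L_{B\QQ}$, without using the Koszul hypothesis, and to $R_{K\PP}$ when $\PP$ is binary and Koszul.
\end{proof}

\subsection{Remarks}
\begin{enumerate}
\item The complex $R_{B\PP}$ computes $\Gamma$-homology for every operad $\PP$. In the proof of Theorem \ref{main}, one may replace $K\PP$ by any $\KK$-cofibrant dg subcooperad of $B\PP$ whose inclusion is a quasi-isomorphism. The binary hypothesis only serves to write down \eqref{formula}.
\item From arity $4$ on, the differential of $K(\PP,\PP,\PP)$ has terms $\kappa(\gamma')(\gamma_1,\gamma_2)$ with two non-trivial branches. They are not displayed in the bimodule differential of the December 2009 version of \cite{Hof}, and lifting them would require sharing one sequence $\uw$ between two branches. We neither use nor assert the existence of such a lift. These terms vanish in $L_{K\PP}$, before any permutation is introduced.
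\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bal} D. Balavoine, \emph{Homology and cohomology with coefficients, of an algebra over a quadratic operad}, J. Pure Appl. Algebra \textbf{132} (1998), 221--258.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{FrKoszul} B. Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004), 115--215.

\bibitem{FrBook} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. \textbf{1967}, Springer, 2009.

\bibitem{FrCobar} B. Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. \textbf{504} (2009); arXiv:0902.0177.

\bibitem{FrFunctor} B. Fresse, \emph{Functor homology and operadic homology}, notes available on the author's web page.

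\bibitem{GJ} E. Getzler and J. D. S. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem{GK} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{Hin} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem{Hof} E. Hoffbeck, \emph{$\Gamma$-homology of algebras over an operad}, Algebr. Geom. Topol. \textbf{10} (2010), 1781--1806; arXiv:0912.3127. Our descriptions refer to the arXiv version of December 2009.

\bibitem{HV} E. Hoffbeck and C. Vespa, \emph{Leibniz homology of Lie algebras as functor homology}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1401.6139.

\bibitem{Hov} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem{Mil} J. Mill\`es, \emph{Andr\'e-Quillen cohomology of algebras over an operad}, Adv. Math. \textbf{226} (2011); arXiv:0806.4405.

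\bibitem{PR} T. Pirashvili and B. Richter, \emph{Robinson--Whitehouse complex and stable homotopy}, Topology \textbf{39} (2000), 525--530.

\bibitem{Rob} A. Robinson, \emph{Gamma homology, Lie representations and $E_\infty$ multiplications}, Invent. Math. \textbf{152} (2003), 331--348.

\bibitem{RW} A. Robinson and S. Whitehouse, \emph{Operads and $\Gamma$-homology of commutative rings}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 197--234.

\end{thebibliography}

\end{document}
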